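\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\oc}{{\mathcal O}}
\newcommand{\bm}{{\mathbf B}_{-}}
\newcommand{\rmap}{\dashrightarrow}

\begin{document}

\title{On the diminished base locus of a big divisor on a threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a big $\re$-divisor on a smooth rational threefold whose diminished base locus is a countably infinite union of curves, and so is not Zariski closed. Three is the smallest dimension in which this can happen. The threefold is a blow-up of $\p^3$, and the curves come from an infinite sequence of flips supported on two quadrics.
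\end{abstract}
\maketitle

\section*{Introduction}

Let $D$ be a pseudoeffective $\re$-divisor on a smooth complex projective variety. Its {\em diminished base locus} $\bm(D)$, also called the non-nef locus, is the union of the stable base loci of the ample perturbations of $D$. It is a countable union of subvarieties, and the question whether it is Zariski closed goes back to~\cite{elmnp}. On a surface the answer is positive, since $\bm(D)$ is the support of the negative part of the Zariski decomposition.

Lesieutre~\cite{le} gave a negative answer in higher dimension. He found an $\re$-divisor on the blow-up of $\p^3$ at nine very general points which is negative on a dense set of curves. This divisor is not big, but on a $\p^1$-bundle it yields a big example of dimension four. The case of big divisors on threefolds has, as far as we know, remained open. Threefold divisors whose diminished base locus consists of finitely many curves are studied in~\cite{fl}.

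In this paper we settle the remaining case. We prove that {\em there is a smooth rational threefold $X$ with a big $\re$-divisor $D$ such that $\bm(D)$ is the union of infinitely many curves and contains no surface} (Theorem~\ref{main}). Like the divisors of~\cite{le}, our $D$ has irrational coefficients, so we make no claim about line bundles. Unlike them, it is negative on only one curve.

The threefold is a blow-up of $\p^3$ along curves lying on two quadrics. We detect base curves as in~\cite[Sections 2 and 5]{lu} and~\cite{le}. That is, we follow the divisor through small transformations, which act linearly on its degrees, until the curve becomes a line on which it is negative. In those papers the transformations are cubic Cremona maps. Ours flip a line of one quadric and produce a weighted blow-up of the other, so they are weighted versions of the elementary modifications of degenerate K3 surfaces~\cite{fm}. The weights grow at each step (Proposition~\ref{step}), and the resulting sequence of flips is not periodic.

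Section $1$ collects notation and the results we quote. Section $2$ treats a weighted elementary transformation of a quadric. We construct $X$ in Section $3$ and the flips in Section $4$. Section $5$ contains the definition of $D$ and the proof of the theorem, and Section $6$ describes the first curves and adds some remarks.

\section{Preliminaries}

We work over $\mathbb{C}$. Our surfaces and threefolds are rational and have rational singularities, so we identify numerical and $\re$-linear equivalence of divisors on them.

\begin{defi}
The {\em diminished base locus} of an $\re$-divisor $D$ is
\[
\bm(D)=\bigcup_{A}{\mathbf B}(D+A),
\]
where ${\mathbf B}$ is the stable base locus and $A$ runs over the ample $\re$-divisors such that $D+A$ is a $\q$-divisor.
\end{defi}

A pair is {\em dlt} if it is log canonical and has simple normal crossings at the generic point of each log canonical centre. We will use two standard results.

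\begin{propo}[{\cite[Section 4.1 and Theorem 4.16]{ko}}]\label{dlt}
Let $(Y,S+T)$ be a dlt pair, with $S$ and $T$ prime divisors. Its log canonical centres are $S$, $T$ and the components of $S\cap T$, and they are normal. Moreover
\[
(K_Y+S+T)|_T\sim_\q K_T+(S\cap T)+\Theta
\]
with $\Theta$ effective.
\end{propo}

\begin{propo}[{\cite[Theorem 3.7 and Proposition 3.37]{km}, \cite[Corollary 1.4.1]{bchm}}]\label{mmp}
Let $(Y,\Delta)$ be a projective $\q$-factorial klt threefold. Suppose that a curve $\ell$ spans a $(K_Y+\Delta)$-negative extremal ray which contains no other irreducible curve. Then the contraction $Y\to\bar Y$ of $\ell$ and its flip $Y^+\to\bar Y$ exist, and $Y^+$ is projective and $\q$-factorial. The exceptional locus of $Y^+\to\bar Y$ is a non-empty union of curves. If a divisor is positive (negative) on $\ell$, its strict transform is negative (positive) on each of these curves.
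\end{propo}

Let $E\subset\p^3$ be a smooth elliptic quartic, with origin $o$ chosen so that $\oc_E(1)\cong\oc_E(4o)$. For a divisor class $\mathfrak d$ on $E$ we write $s(\mathfrak d)\in E$ for the sum of its points. Let $\Lambda\subset E$ be the group of $3$-torsion points and let $\eta,\theta$ be a basis of it. We define a sequence $(x_n)_{n\in\z}$ of period four by
\begin{equation}\label{points}
x_0=o,\qquad x_1=\eta,\qquad x_2=\theta-\eta,\qquad x_3=-\theta .
\end{equation}
Consecutive terms are distinct, and the sums $x_n+x_{n+1}$ are $\eta,\theta,-\eta,-\theta$ for $n=0,1,2,3$. All strict transforms of $E$ will be identified with $E$.

\section{Elementary transformations of a quadric}

\begin{defi}
Embed $E$ in $\p^1\times\p^1$ as a curve of bidegree $(2,2)$, in such a way that the rulings $f,g$ satisfy $s(f|_E)=-s(g|_E)\in\Lambda\setminus\{o\}$. A {\em marked surface} is the blow-up $R$ of $\p^1\times\p^1$ at finitely many distinct points of $E\setminus\Lambda$. Its exceptional curves are called {\em inert}. We keep the name {\em rulings}, and the letters $f,g$, for the pull-backs of these two classes.
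\end{defi}

Let $x\in\Lambda$ and let $k\geq1$. We denote by $R(x,k)$ the blow-up of $R$ along the ideal $(z^k,y)$, where $z,y$ are coordinates at $x$ and $E=\{y=0\}$. Equivalently, one blows up $k$ times the point of $E$ lying over $x$ and then contracts the first $k-1$ exceptional curves. The surface $R(x,k)$ is smooth except for a point of type $A_{k-1}$, which is not on $E$. Its exceptional curve $e$ satisfies $e^2=-1/k$ and $e\cdot E=1$, and
\begin{equation}\label{anti}
2f+2g=E+ke+(\text{sum of the inert curves}).
\end{equation}

Assume that $x'=s(f|_E)-x$ is different from $x$. Then the line of the ruling $f$ through $x$ meets $E$ transversally at $x$ and $x'$. Its strict transform $\ell\subset R(x,k)$ satisfies
\[
\ell=f-e,\qquad \ell^2=-1/k,\qquad \ell\cdot E=1 .
\]

\begin{lemma}\label{elem}
Suppose that $12$ divides $k$. There is a birational morphism $\sigma:R(x,k)\to R^+$, contracting only $\ell$, onto a marked surface with the same inert curves. The rulings of $R^+$ are $f$ and a class $g^+$, and
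\[
\sigma^*g^+=g+\frac k2f-ke,\qquad s(g^+|_E)=s(g|_E),\qquad \sigma^*E=E+k\ell .
\]
\end{lemma}
\begin{proof}
On the minimal resolution of $R(x,k)$, let $\varepsilon_1,\ldots,\varepsilon_k$ be the total transforms of the exceptional curves over $x$. Their sum is the pull-back of $ke$. The fibre of $f$ through $x$ is the chain
\[
f-\varepsilon_1,\quad \varepsilon_1-\varepsilon_2,\quad\ldots,\quad \varepsilon_{k-1}-\varepsilon_k,\quad \varepsilon_k ,
\]
with self-intersections $-1,-2,\ldots,-2,-1$. Contract in this order all its components but the last. This gives a smooth surface $R^+$ and the morphism $\sigma$. Contracting also the inert curves we reach a $\p^1$-bundle $F$ over $\p^1$.

Each of these curves has intersection $1$ with $E$ when it is contracted. Hence $E$ is a smooth anticanonical curve of $F$, and $F$ is $\mathbb F_0$, $\mathbb F_1$ or $\mathbb F_2$. The class $g+\frac k2f-\sum\varepsilon_i$ is orthogonal to the contracted curves, so it comes from a class $g^+$ on $F$. We have $(g^+)^2=0$ and $g^+\cdot f=1$, which excludes $\mathbb F_1$. Since $3$ divides $k/2$,
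\[
s(g^+|_E)=s(g|_E)+\tfrac k2\,s(f|_E)-kx=s(g|_E).
\]
On $\mathbb F_2$ the negative section would have class $g^+-f$ and be disjoint from $E$. This would give $s(g|_E)=s(f|_E)$, which is false. So $F=\p^1\times\p^1$ with rulings $f,g^+$. The last formula follows from $(E+k\ell)\cdot\ell=0$.
\end{proof}

Observe that $f\cdot\sigma(e)=0$ and $g^+\cdot\sigma(e)=1$. The next lemma will prevent such a curve from ever becoming a line again.

\begin{lemma}\label{growth}
In the situation of Lemma~\ref{elem}, let $C\subset R(x,k)$ be an irreducible curve which is not $E$ and is not inert. If $f\cdot C\geq\max(1,g\cdot C)$, then $C\neq\ell$ and $g^+\cdot\sigma(C)\geq\max(1,f\cdot\sigma(C))$.
\end{lemma}
\begin{proof}
We have $C\ne\ell$ because $f\cdot\ell=0$. By~\eqref{anti}, $ke\cdot C\leq 2f\cdot C+2g\cdot C$. Therefore
\[
g^+\cdot\sigma(C)\geq\Big(\frac k2-2\Big)f\cdot C-g\cdot C\geq\Big(\frac k2-3\Big)f\cdot C\geq f\cdot C. \qedhere
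\]
\end{proof}

We also need a criterion for recognizing the surfaces $R(x,k)$.

\begin{lemma}\label{extract}
Let $R$ be a marked surface, let $x\in\Lambda$, and let $\rho:R'\to R$ be a projective birational morphism from a normal surface, which fails to be an isomorphism exactly over $x$. Suppose that every exceptional curve of $\rho$ meets $E$, and that $K_{R'}+E+\Theta\sim_\q0$ with $\Theta$ effective. Then $R'=R(x,k)$ for some $k\geq1$.
\end{lemma}
\begin{proof}
Let $R''\to R'$ be the minimal resolution. Pulling back we get $K_{R''}+E+\Theta''\sim_\q0$ with $\Theta''$ effective. The morphism $R''\to R$ is a sequence of blow-ups of points over $x$. Since $K_R+E\sim0$ and $E$ is smooth, $K_{R''}+E$ is linearly equivalent to an effective exceptional divisor. This divisor is zero only if every centre lies on $E$. Its sum with $\Theta''$ is $\q$-linearly trivial, so both vanish. Thus $R''$ is obtained by blowing up $k$ times the point of $E$ over $x$, for some $k\geq 1$.

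The last exceptional curve is a $(-1)$-curve, so it is not contracted in $R'$. It is the only exceptional curve meeting $E$, so $R''\to R'$ is an isomorphism near $E$. By hypothesis, the other $k-1$ curves must then be contracted.
\end{proof}

\section{A blow-up of $\p^3$}

The chords of $E$ joining two points with sum $\eta$ sweep out a quadric $Q$, which is smooth because $\eta\neq-\eta$. Let $Q'$ be the quadric defined in the same way by $\theta$. These surfaces meet transversally along $E$. We call $f_0,f_{-2}$ the rulings of $Q$ and $f_1,f_{-1}$ those of $Q'$, numbered so that $s(f_m|_E)=x_m+x_{m+1}$. The strict transforms of $Q$ and $Q'$ will keep their names.

Since $H^1(\oc_{Q'}(1))=0$, every divisor of $|\oc_E(3)|$ is cut on $E$ by a cubic section of $Q'$. The cubic sections containing $E$ are the sums of $E$ and a plane section. So, by Bertini's theorem, the general cubic section cutting a given divisor is smooth. The same holds on $Q$.

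Let $C\subset Q'$ be a smooth cubic section cutting the divisor $12x_0$ on $E$. We blow up $C$ and call $F_0$ the exceptional divisor. In suitable analytic coordinates at $x_0$,
\[
Q=\{w=0\},\qquad Q'=\{y=0\},\qquad C=\{y=w-z^{12}=0\}.
\]
Hence $Q'$ is unchanged, while $Q$ is replaced by $Q(x_0,12)$, and the two surfaces still meet transversally along $E$. The restrictions of $F_0$ to $Q$ and $Q'$ are $12e$ and $C$.

All the remaining blow-ups are instances of one operation. Let $B\subset Q$ and $B'\subset Q'$ be smooth curves, possibly disconnected, with $B$ avoiding the singular point of $Q$. Suppose that they meet $E$ transversally at the same points, none of which lies in $\Lambda$ or on an inert curve. We blow up $B$, and then the strict transform of $B'$, which is disjoint from that of $Q$. The surface $Q$ is unchanged, $Q'$ is blown up at the points of $B\cap E$, and they still meet transversally along $E$. Let $F$ be the sum of the two exceptional divisors. Then $F|_Q=B$, the class $F|_{Q'}$ is the pull-back of $B'$, and the new $Q+Q'$ is the pull-back of the old one minus $F$.

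Six general lines of any of the four rulings cut on $E$ a reduced divisor of $|\oc_E(3)|$, because $6\eta=6\theta=o$. We can therefore perform the operation twice:
\begin{itemize}
\item[(a)] with $B$ six general lines of $f_0$, and $B'$ a smooth cubic section through $B\cap E$;
\item[(b)] with $B'$ six general lines of $f_1$, and $B$ a smooth cubic section through $B'\cap E$.
\end{itemize}
Let $W$ be the resulting threefold and let $F_1,F_2$ be the corresponding divisors $F$. Let $V\subset N^1(W)_\re$ be the span of the pull-backs of the hyperplane class $H$ and of $F_0,F_1,F_2$.

Finally, take a very ample divisor $G$ on $W$ such that $L=G-Q-Q'$ is ample. We perform the operation once more, with the curves cut on $Q$ and $Q'$ by a general member of $|G|$. We call the result $\pi:X\to W$ and identify $V$ with $\pi^*V$. On $X$ we put
\[
Z=Q+Q',\qquad M=Z+\pi^*L .
\]

\begin{propo}\label{start}
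The threefold $X$ is smooth, projective and rational, and the following hold.
\begin{itemize}
\item[(1)] The pair $(X,Z)$ is dlt, $Q\cap Q'=E$ and $K_X+Z\sim0$.
\item[(2)] The surface $Q'$ is marked, and $Q=R_0(x_0,12)$ with $R_0$ marked.
\item[(3)] The class $M$ is trivial on $Q$ and on $Q'$. In particular $-Z$ is nef on both.
\item[(4)] The classes of $V$ have degree zero on the inert curves, and their degrees on the four rulings give an isomorphism $V\to\re^4$.
\end{itemize}
\end{propo}
\begin{proof}
Every centre we blew up lies in exactly one of the two surfaces, so the relation $K+Q+Q'\sim0$ is preserved. The pair has simple normal crossings away from the $A_{11}$ point of $Q$. Near that point it is plt by inversion of adjunction~\cite[Theorem 5.50]{km}. This proves (1), and (2) holds by construction.

In the last operation $F$ and $\pi^*G$ have the same restrictions to $Q$ and $Q'$. So $Z$ restricts as $-\pi^*L$, which proves (3).

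The restrictions of $H,F_0,F_1,F_2$ to $Q'$ are pulled back from the original quadric, and $Q$ has no inert curves. Their degrees on $(f_0,f_{-2};f_1,f_{-1})$ are
\[
(1,1;1,1),\qquad(0,0;3,3),\qquad(0,6;3,3),\qquad(3,3;0,6).
\]
These vectors are linearly independent, which proves (4).
\end{proof}

\section{The sequence of flips}

In this section we construct birational maps $X=X_0\rmap X_1\rmap\cdots$ between projective $\q$-factorial threefolds, all of which are isomorphisms in codimension one. If $D$ is an $\re$-divisor on $X$, we write $D_n$ for its strict transform on $X_n$. Let $S_n$ be the strict transform of $Q$ if $n$ is even and of $Q'$ if $n$ is odd, and let $T_n$ be the other component of $Z_n$. The first two conditions we require of $X_n$ are the following.
\begin{itemize}
\item[(i)] The pair $(X_n,Z_n)$ is dlt and $S_n\cap T_n=E$. The map $X\rmap X_n$ identifies an open set $U_n\supset X\setminus Z$ with an open set containing $X_n\setminus Z_n$.
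\item[(ii)] The surface $T_n$ is marked, with rulings $f_{n+1},f_{n-1}$. We have $S_n=R_n(x_n,k_n)$, where $R_n$ is marked, with rulings $f_n,f_{n-2}$, and $12$ divides $k_n$. Each of these rulings satisfies $s(f_m|_E)=x_m+x_{m+1}$.
\end{itemize}
Let $e_n$ be the exceptional curve of $S_n\to R_n$. Let $\ell_n=f_n-e_n$ be the strict transform of the line of $f_n$ through $x_n$; it meets $E$ at $x_{n+1}$. We define linear functions of $D$ by
\[
u_m(D)=D_n\cdot f_m\quad(n-2\leq m\leq n+1),\qquad a_n(D)=k_n\,D_n\cdot e_n .
\]
We will see that $u_m$ does not depend on $n$. The remaining conditions are these.
\begin{itemize}
\item[(iii)] If $D$ is a Cartier divisor on $X$, the four numbers $u_m(D)$ are integers and $a_n(D)\in12\z$.
\item[(iv)] The class $M_n$ is trivial on $S_n$ and $T_n$. The strict transforms of the classes of $V$ have degree zero on the inert curves, and $(u_{n-2},\ldots,u_{n+1}):V\to\re^4$ is an isomorphism.
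\item[(v)] The divisor $Z_n$ has non-positive degree on the four rulings, on $\ell_n$ and on the class $f_{n-2}+\frac{k_n}2f_n-k_ne_n$.
\end{itemize}
By Proposition~\ref{start}, $X_0$ satisfies (i)--(v) with $k_0=12$ and $U_0=X$. For (v), note that the last class is effective by Lemma~\ref{elem}.

Assume from now on that $X_n$ satisfies (i)--(v). For $A\in V$, writing $u_m=u_m(A)$ and $a_n=a_n(A)$, condition (iv) gives
\begin{equation}\label{restr}
A_n|_{S_n}=u_{n-2}f_n+u_nf_{n-2}-a_ne_n,\qquad A_n|_{T_n}=u_{n-1}f_{n+1}+u_{n+1}f_{n-1}.
\end{equation}
These two classes have the same degree on $E$, so
\begin{equation}\label{rel}
a_n=2(u_n+u_{n-2})-2(u_{n+1}+u_{n-1})\qquad\text{on }V.
\end{equation}

\begin{lemma}\label{off}
Let $A\in V$ and $N\geq0$ be such that $A+NL$ is ample on $W$. Then $D=A+NM$ is big, and $D_n\cdot\Gamma\geq0$ for every irreducible curve $\Gamma\subset X_n$ not contained in $Z_n$.
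\end{lemma}
\begin{proof}
We have $D=\pi^*(A+NL)+NZ$, so $D$ is big. The curve $\Gamma$ has a point in $U_n$. The class $\pi^*(A+NL)$ is represented by an effective $\re$-divisor avoiding that point. Neither the strict transform of this divisor nor $Z_n$ contains $\Gamma$.
\end{proof}

\begin{lemma}\label{flip}
We have $T_n\cdot\ell_n=1$ and $S_n\cdot\ell_n<0$. The curve $\ell_n$ can be contracted and flipped as in Proposition~\ref{mmp}.
\end{lemma}
\begin{proof}
Since $T_n|_{S_n}=E$, we get $T_n\cdot\ell_n=1$. Then (v) gives $S_n\cdot\ell_n\leq-1$.

Take $A\in V$ with $u_n=0$, $u_{n-2}=1$ and $u_{n-1}=u_{n+1}=1/4$, and put $D=A+NM$ with $N\gg0$. By~\eqref{rel} we have $a_n=1$. By~\eqref{restr}, $D_n|_{S_n}=\ell_n$ and $D_n|_{T_n}$ is nef. Together with Lemma~\ref{off}, this shows that $\ell_n$ is the only irreducible curve on which $D_n$ is negative. Hence
\[
\overline{NE}(X_n)=\overline{NE}(X_n)_{D_n\geq0}+\re_{\geq0}[\ell_n],
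\]
so $\ell_n$ spans an extremal ray containing no other irreducible curve.

For small rational $\epsilon>0$, the divisor $\Delta=(1-\epsilon^2)S_n+(1-\epsilon)T_n$ defines a klt pair. Since $K_{X_n}+Z_n\sim0$,
\[
(K_{X_n}+\Delta)\cdot\ell_n=-\epsilon^2S_n\cdot\ell_n-\epsilon<0. \qedhere
\]
\end{proof}

We let $X_n\to\bar X\leftarrow X_{n+1}$ be this flip. In our notation $T_{n+1}$ is the strict transform of $S_n$, and $S_{n+1}$ is that of $T_n$.

\begin{propo}\label{step}
The threefold $X_{n+1}$ satisfies {\rm(i)--(v)}, with $T_{n+1}=R_n^+$ and $R_{n+1}=T_n$. The flip identifies $X_n\setminus\ell_n$ with $X_{n+1}\setminus e_{n+1}$. For every $\re$-divisor $D$ on $X$, the numbers $u_{n-1},u_n,u_{n+1}$ are the same on $X_n$ and on $X_{n+1}$, and
\begin{equation}\label{rec}
a_{n+1}=-k_nD_n\cdot\ell_n=a_n-k_nu_n,\qquad u_{n+2}=u_{n-2}-\frac{a_n+a_{n+1}}2 .
\end{equation}
\end{propo}
\begin{proof}
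The divisor $K+Z$ is linearly trivial on both $X_n$ and $X_{n+1}$, so the two pairs have the same discrepancies. The flip is an isomorphism at the generic points of $S_n$, $T_n$ and $E$. Hence $(X_{n+1},Z_{n+1})$ is dlt, and its log canonical centres are the strict transforms of these three varieties. By Proposition~\ref{dlt}, $S_{n+1}$ and $T_{n+1}$ are normal and $S_{n+1}\cap T_{n+1}=E$.

By Lemma~\ref{flip}, each flipped curve has negative intersection with $S_{n+1}$ and positive intersection with $T_{n+1}$. So it lies in $S_{n+1}$ and meets $E$. It does not lie in $T_{n+1}$, because it is not $E$. This proves (i), with $U_{n+1}=U_n\setminus\ell_n$.

The surface $T_{n+1}$ is normal and maps finitely and birationally onto the image of $S_n$ in $\bar X$. It is therefore the normal surface obtained from $S_n$ by contracting $\ell_n$. This is the marked surface $R_n^+$ of Lemma~\ref{elem}. We call $f_{n+2}$ its new ruling, and we note that $s(f_{n+2}|_E)=s(f_{n-2}|_E)=x_{n+2}+x_{n+3}$.

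Likewise, $T_n$ is the normalization of its image in $\bar X$, so there is a birational morphism $\rho:S_{n+1}\to T_n$. Its exceptional curves are the flipped curves, and they map to $\ell_n\cap T_n=\{x_{n+1}\}$. By adjunction and Lemma~\ref{extract}, $S_{n+1}=T_n(x_{n+1},k_{n+1})$ for some $k_{n+1}\geq1$. In particular $e_{n+1}$ is the only flipped curve.

Let $\sigma:S_n\to T_{n+1}$ be the contraction of $\ell_n$. The restrictions of $D_n$ and $D_{n+1}$ agree away from $\ell_n$ and $e_{n+1}$, so
\begin{equation}\label{transf}
D_{n+1}|_{T_{n+1}}=\sigma_*(D_n|_{S_n}),\qquad D_{n+1}|_{S_{n+1}}=\rho^*(D_n|_{T_n})-a_{n+1}e_{n+1}.
\end{equation}
Thus $u_{n-1},u_n,u_{n+1}$ are unchanged. Since $\sigma^*E=E+k_n\ell_n$, the first class in~\eqref{transf} has degree $D_n\cdot E+k_nD_n\cdot\ell_n$ on $E$. The second has degree $D_n\cdot E-a_{n+1}$. Equating the two gives the first formula of~\eqref{rec}. By Lemma~\ref{elem},
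\[
u_{n+2}=D_n\cdot\sigma^*f_{n+2}=u_{n-2}+\frac{k_n}2u_n-a_n,
\]
which is the second formula.

Condition (iii) for $X_{n+1}$ follows at once from~\eqref{rec}. We apply it to the divisor $D\in\{Q,Q'\}$ with $D_{n+1}=T_{n+1}$. Since $T_{n+1}\cdot e_{n+1}=E\cdot e_{n+1}=1$, we get $k_{n+1}=a_{n+1}(D)\in12\z$. This completes the proof of (ii).

The first two assertions of (iv) follow from~\eqref{transf} and~\eqref{rec}. On $V$, formulas~\eqref{rel} and~\eqref{rec} give
\[
u_{n+2}=-u_{n-2}+2u_{n-1}+\Big(\frac{k_n}2-2\Big)u_n+2u_{n+1},
\]
which proves the third.

Finally, (v) for $X_n$ says that $u_m(Z)\leq0$ for $n-2\leq m\leq n+2$ and that $a_{n+1}(Z)\geq0$. So $Z_{n+1}$ is non-positive on the rulings and non-negative on $e_{n+1}$. This implies (v) for $X_{n+1}$.
\end{proof}

By induction, $X_n$ is now defined for all $n\geq0$.

\section{The divisor}

We first check that the curves $\ell_n$ are visible on $X$. Recall that $U_n$ is an open subset of both $X$ and $X_n$.

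\begin{lemma}\label{new}
The curve $\ell_n$ meets $U_n$. The closures $\Gamma_n\subset X$ of the sets $\ell_n\cap U_n$ are pairwise distinct rational curves, and $X\setminus U_n=\Gamma_0\cup\cdots\cup\Gamma_{n-1}$.
\end{lemma}
\begin{proof}
We prove by induction on $n$ that $X_n\setminus U_n$ is the union of the strict transforms of $e_1,\ldots,e_n$, and that none of these is $\ell_n$. The first assertion follows from the case $n-1$ and Proposition~\ref{step}.

For the second, let $C\subset X_n$ be the strict transform of $e_i$, with $1\leq i\leq n$. It is neither $E$ nor an inert curve. If $n-i$ is odd, then $C$ lies in $T_n$, while $\ell_n$ does not. If $i=n$, then $C=e_n\neq\ell_n$. Suppose that $n-i$ is even and positive. On $S_{i+2}$ the strict transform of $e_i$ has degree $1$ on $f_{i+2}$ and degree $0$ on $f_i$. Applying Lemma~\ref{growth} on $S_{i+2},S_{i+4},\ldots,S_{n-2}$, we obtain $f_n\cdot C\geq1$. So again $C\neq\ell_n$.

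Hence $\ell_n$ meets $U_n$ and $U_{n+1}=U_n\setminus\Gamma_n$, which gives the description of $X\setminus U_n$. The curve $\Gamma_n$ meets $U_n$ and the earlier ones do not, so they are distinct.
\end{proof}

By (iv), for each $n$ there is a rational class $A^{(n)}\in V$ with
\[
u_{n-2}=u_{n-1}=u_n=u_{n+1}=1 .
\]
For this class $a_n=0$, by~\eqref{rel}. Let us write~\eqref{rec} in the form
\begin{equation}\label{back}
a_m=a_{m+1}+k_mu_m,\qquad u_{m-2}=u_{m+2}+\frac{a_m+a_{m+1}}2 .
\end{equation}
Descending induction on $m$ shows that $u_m(A^{(n)})\geq0$ for $-2\leq m\leq n+1$ and that $a_m(A^{(n)})\geq0$ for $0\leq m\leq n$. After multiplying by a positive rational number, we may thus assume that $A^{(n)}$ lies in the compact simplex
\[
\Sigma=\{u_{-2},u_{-1},u_0,u_1\geq0,\quad u_{-2}+u_{-1}+u_0+u_1=1\}\subset V .
\]
Let $A\in\Sigma$ be the limit of a subsequence of $(A^{(n)})$. Fix an integer $N\geq0$ such that all the classes of $\Sigma+NL$ are ample on $W$, and define
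\[
D=A+NM,\qquad D^{(n)}=A^{(n)}+NM .
\]
The functions $u_m$ and $a_m$ vanish on $M$, so they take the same values on $D$ and on $A$.

\begin{lemma}\label{signs}
For every $n\geq0$, the strict transform of $D^{(n)}$ on $X_n$ is nef, and $D_n\cdot\ell_n<0$.
\end{lemma}
\begin{proof}
By~\eqref{restr}, the strict transform of $D^{(n)}$ restricts to a positive multiple of the sum of the two rulings on each of $S_n$ and $T_n$. It is therefore nef by Lemma~\ref{off}.

Passing to the limit, $u_m(A)\geq0$ and $a_m(A)\geq0$ for all $m$. Suppose that $a_m(A)=0$ for some $m$. The first formula of~\eqref{back} then gives $a_j(A)=u_j(A)=0$ for all $j\geq m$. Condition (iv) on $X_{m+2}$ forces $A=0$, which is impossible because $A\in\Sigma$. So all the $a_m(A)$ are positive, and $D_n\cdot\ell_n=-a_{n+1}(A)/k_n<0$.
\end{proof}

\begin{theorem}\label{main}
The $\re$-divisor $D$ on the smooth rational threefold $X$ is big, and
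\[
\bm(D)=\bigcup_{n\geq0}\Gamma_n
\]
is a countably infinite union of curves. Its Zariski closure is $Q\cup Q'$. In particular $\bm(D)$ is not Zariski closed.
\end{theorem}
\begin{proof}
Bigness follows from Lemma~\ref{off}.

Fix $n$. By Lemma~\ref{signs}, there is a small ample $\re$-divisor $P$ such that $D+P$ is rational and $(D+P)_n\cdot\ell_n<0$. If an effective $\q$-divisor is $\q$-linearly equivalent to $D+P$, its strict transform on $X_n$ contains $\ell_n$. Since $\ell_n$ meets $U_n$, the divisor itself contains $\Gamma_n$. Hence $\Gamma_n\subset{\mathbf B}(D+P)\subset\bm(D)$.

Conversely, let $x\in X$ lie on none of the $\Gamma_n$, so that $x\in U_n$ for all $n$. Let $P$ be any ample $\re$-divisor with $D+P$ rational. For some large $n$ in our subsequence, the $\q$-divisor $D+P-D^{(n)}$ is ample. Let $P'$ be the strict transform on $X$ of an ample divisor of $X_n$. For small rational $\delta>0$ write
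\[
D+P=\big(D^{(n)}+\delta P'\big)+\big(D+P-D^{(n)}-\delta P'\big).
\]
The second summand is ample on $X$. The first has ample strict transform on $X_n$, by Lemma~\ref{signs}, so its stable base locus does not meet $U_n$. Thus $x\notin{\mathbf B}(D+P)$ for every $P$, that is, $x\notin\bm(D)$.

By Lemma~\ref{new} the curves $\Gamma_n$ are distinct. They lie in $Q$ for $n$ even and in $Q'$ for $n$ odd, so their union is dense in $Q\cup Q'$. A complex surface is not a countable union of curves, so this union is not closed.
\end{proof}

\section{Examples and remarks}

\begin{example}
The curves $\Gamma_0$ and $\Gamma_1$ are the strict transforms of the chords $\langle x_0,x_1\rangle$ and $\langle x_1,x_2\rangle$ of $E$. The curve $\Gamma_2\subset Q$ has class $f_{-2}+6f_0-12e_0$. It comes from a rational curve of degree $7$ in $\p^3$, which cuts on $E$ the divisor $12x_0+x_2+x_3$.

Of all the curves of $X$, only $\Gamma_0$ has negative intersection with $D$. Indeed, $D|_{Q'}$ is nef by~\eqref{restr}, while
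\[
D|_Q=\sigma^*(u_0f_2+u_2f_0)+a_1\Gamma_0
\]
has non-negative coefficients. Lemma~\ref{off} takes care of the curves not contained in $Z$.
\end{example}

\begin{example}
Let $\nu_n=-S_n\cdot f_n=2-u_n(Z)$, so that $\nu_n\geq2$ by (v). For $n\geq1$ we have $k_nT_n\cdot e_n=k_n$ and, by~\eqref{rec}, $k_nS_n\cdot e_n=-k_{n-1}$. So the weights satisfy
\[
k_{n+1}=\nu_nk_n-k_{n-1},\qquad \nu_{n+2}=\nu_{n-2}+\frac{k_{n+1}-k_{n-1}}2\qquad(n\geq1).
\]
Recursions of the first kind, with bounded coefficients, are familiar from Mori's work on semistable flips~\cite{mo}. Here the coefficients grow with the weights.
\end{example}

\begin{remark}
No positive multiple of $D$ is a Cartier divisor. Otherwise, by (iii) and~\eqref{back}, the values of $a_n$ on that multiple would form a non-increasing sequence of positive integers. Then $u_n(A)$ would vanish for all large $n$, and (iv) would give $A=0$. Thus Theorem~\ref{main} leaves open the question for big line bundles on threefolds.
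\end{remark}

\begin{remark}
There is no resolution $\mu:Y\to X$ on which the positive part of $\mu^*D$, in the sense of Nakayama~\cite{na}, is nef. If there were, $\bm(\mu^*D)$ would be the support of the negative part. Since $\bm(\mu^*D)=\mu^{-1}(\bm(D))$ by~\cite[Lemma 2.3]{le}, the set $\bm(D)$ would be closed.
\end{remark}

\end{document}
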